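# Theory of metastability in open quantum systems at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** When metastability of an open quantum system is classical, its slow relaxation resembles a stochastic process between $m$ phases. The known bound on the error of this description scales as the square root of the corrections to classicality and grows linearly in time, so it need not cover the final relaxation. We show that a single classical generator describes the dynamics at all times after the initial relaxation, with error $O(m^3\eta)$, where $\eta$ is of the order of the corrections to stationarity and classicality. The bound does not depend on the system size, the relaxation time, or any hierarchy of slow timescales, and its linear scaling with $\eta$ is optimal. The same generator gives the stationary state exactly and governs multi-time statistics of continuous measurements. For general metastability, where coherences may be long-lived, we prove that the slow dynamics is approximated at all times by a Lindblad equation on an algebra of dimension $m$. At fixed $m$, the error vanishes with the corrections to stationarity in the diamond norm.

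## I. Introduction

Open quantum systems often relax in stages. After a short transient, the state lies in a low-dimensional metastable manifold (MM), where it evolves slowly toward stationarity [1]. This happens near first-order dissipative phase transitions and in constrained dynamics. Projecting on the slow modes describes this evolution accurately, but the resulting generator need not preserve positivity. It can contain negative transition rates [2], and in some models no parametrization makes it completely positive [3]. It is therefore natural to ask whether a physical reduced dynamics exists, and for how long it remains accurate.

Macieszczak, Rose, Lesanovsky, and Garrahan [2] addressed this question for classical metastability, where the MM is approximately a simplex. They showed that removing the negative rates gives a stochastic generator whose error grows at most linearly in time. Their approximation reaches the stationary state if the slow timescales are not too different from one another. Otherwise, they use a separate generator for each level of the hierarchy.

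Kitaev [4] later proved that any almost idempotent channel factorizes approximately through a $C^*$-algebra, which determines the static structure of a general MM. Li, Lin, and Ragone [5] made this factorization exact for a bounded number of slow modes and obtained a reduced channel. For idempotency defect $\epsilon$, its error after $k$ steps is $O_m(k\epsilon^{1/3})$, or $O_m(k\epsilon^{1/2})$ on metastable inputs. Finite-time bounds are also known for perturbative reductions [6] and for weakly coupled subspaces [7].

Bounds uniform in time have required more structure. They are known for reversible classical processes in a weighted $L^2$ norm [8], and for the trace process of weak-noise Markov chains under large-deviation and Doeblin-type assumptions [9]. They are also known in the strong-coupling limit of quantum dynamics, where the effective generator is in general unphysical [10].

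In this work, we remove the restriction on time without adding such structure. For classical metastability, we also improve the scaling of the error to the optimal linear one. The new ingredient is an exact decomposition of the evolved state into components that are each close to one phase, however small their weights. It makes the errors relative to the probability fluxes, which prevents them from accumulating.

Section II fixes the setting and Sec. III presents the decomposition. Section IV contains the main result, Eq. (10), and its consequences. Section V treats general metastability. Proofs are collected in the Supplemental Material (SM).

## II. Metastability in open quantum systems

### A. Slow modes and figures of merit

We consider a finite-dimensional system with $\rho(t)=e^{t\mathcal L}\rho$, where $\mathcal L$ is a master operator of Lindblad form. We write $\|\cdot\|$ for the trace norm and for the norm it induces on superoperators acting on Hermitian operators. Similarly, $\|\cdot\|_1$ denotes the $\ell^1$ norm and its induced matrix norm. A *classical generator* is a real matrix with nonnegative off-diagonal entries and zero column sums.

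We recall the setting of Ref. [2]. Let $\mathcal P$ be the spectral projection on $m\ge2$ low-lying modes of $\mathcal L$. Let $\tilde\rho_1,\dots,\tilde\rho_m$ be linearly independent projections of $m$ states, with dual basis $\tilde P_l$, so that $\mathcal P\rho=\sum_l\tilde p_l\tilde\rho_l$ with $\tilde p_l=\mathrm{Tr}(\tilde P_l\rho)$. We assume that the metastable regime contains an interval $[t_0,2t_0]$, and set $\mathcal T=e^{t_0\mathcal L}$. The corrections to stationarity and to classicality are

$$
\mathcal C_{\rm MM}=\sup_{t_0\le t\le 2t_0}\|e^{t\mathcal L}-\mathcal P\|,\qquad 
\mathcal C_{\rm cl}=\max_\rho\|\tilde{\mathbf p}\|_1-1. \tag{1}
$$

The slow dynamics is generated by $\tilde W_{kl}=\mathrm{Tr}(\tilde P_k\mathcal L\tilde\rho_l)$. Deleting its negative off-diagonal entries and adjusting the diagonal gives the truncated generator $\mathbf W_{\rm tr}$. To leading order [2],

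$$
\|\tilde{\mathbf W}-\mathbf W_{\rm tr}\|_1\lesssim2\sqrt{\mathcal C_{\rm cl}}\,\|\tilde{\mathbf W}\|_1,\qquad
\|e^{t\tilde{\mathbf W}}-e^{t\mathbf W_{\rm tr}}\|_1\lesssim 2\sqrt{\mathcal C_{\rm cl}}\;t\|\tilde{\mathbf W}\|_1 . \tag{2}
$$

The growth in time is real: the error of $\mathbf W_{\rm tr}$ can approach its maximal value while both corrections are arbitrarily small (Sec. D 1 of the SM).

### B. Classical metastability

We need only the following property. There exist states $\rho_1,\dots,\rho_m$, operators $0\le M_l\le\mathbb 1$, and, for every state $\rho$, a probability vector $\mathbf p=\mathbf p(\rho)$, such that

$$
\Big\|e^{t\mathcal L}\rho-\sum_lp_l\rho_l\Big\|\le\eta\quad\text{for }t_0\le t\le2t_0, \tag{3a}
$$

$$
\mathrm{Tr}(M_l\rho_l)\ge1-\eta,\qquad p_l\ge\mathrm{Tr}(M_l\rho)-\eta . \tag{3b}
$$

Thus every state relaxes to a mixture of phases, and $M_l$ detects the basin of attraction of the $l$th phase. In the setting of Sec. II A, these conditions hold with (Sec. A of the SM)

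$$
\eta=\mathcal C_{\rm cl}+(2+\mathcal C_{\rm cl})\,\mathcal C_{\rm MM}. \tag{4}
$$

We assume $\eta\le1/200$ throughout. We do not assume detailed balance or any lower bound on stationary probabilities or slow rates. Numerical constants are not optimized.

## III. Classical metastable phases

Equation (3a) carries no information about a phase whose probability is below $\eta$. Yet such rare components produce all transitions between phases. Our first result controls them. For every initial state and every $t\ge3t_0$, there are probabilities $q_l$ and states $\chi_l$ such that

$$
\rho(t)=\sum_lq_l\chi_l,\qquad \|\chi_l-\rho_l\|\le67\eta\quad\text{for every }l. \tag{5}
$$

The equality is exact, and the bound depends neither on $q_l$ nor on $m$. The proof, in Sec. B of the SM, uses the exact positivity of the full dynamics. Equation (2) uses only the approximate positivity of its projection.

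## IV. Classical long-time dynamics

### A. Classical generator

We iterate the decomposition behind Eq. (5) until it is stationary, and define rates as fluxes divided by populations, as in classical milestoning [11]. This gives a classical generator $\mathbf W$ and states $\sigma_l$ with $\|\sigma_l-\rho_l\|\le70\eta$. Writing $\sigma(\mathbf p)=\sum_lp_l\sigma_l$, we have for all $\mathbf p\in\mathbb R^m$ the exact identity

$$
\mathcal L\,\sigma(\mathbf p)=\sigma(\mathbf W\mathbf p)+\sum_{k\ne l}(\mathbf u_{kl}\cdot\mathbf W\mathbf p)\,\Delta_{kl}. \tag{6}
$$

The traceless Hermitian operators $\Delta_{kl}$ and the real vectors $\mathbf u_{kl}$ do not depend on $\mathbf p$, and they obey

$$
\|\Delta_{kl}\|\le137\eta,\qquad\sum_{k\ne l}\|\mathbf u_{kl}\|_\infty\le m-1. \tag{7}
$$

The correction in Eq. (6) is thus proportional to the *velocity* $\mathbf W\mathbf p$ of the classical dynamics. When the classical evolution slows down, so does the production of error.

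The correction also obeys a bound independent of $m$,

$$
\|\mathcal L\,\sigma(\mathbf p)-\sigma(\mathbf W\mathbf p)\|\le137\eta\,\|\mathbf W\|_1\|\mathbf p\|_1 . \tag{8}
$$

With $\eta$ as in Eq. (4), it follows that

$$
\frac{\|\tilde{\mathbf W}-\mathbf W\|_1}{\|\tilde{\mathbf W}\|_1+\|\mathbf W\|_1}\le210\eta . \tag{9}
$$

The negative rates of $\tilde{\mathbf W}$ therefore have relative size $O(\eta)$, whereas Eq. (2) guarantees $O(\sqrt\eta)$.

### B. Classical system dynamics

Our main result is that, for every initial state and **all** $t\ge t_0$,

$$
\boxed{\;\Big\|\rho(t)-\sum_l\big(e^{t\mathbf W}\mathbf p\big)_l\,\sigma_l\Big\|\le150\,\eta\,\Big[1+\min\big(t\|\mathbf W\|_1,\,3m^3\big)\Big].\;} \tag{10}
$$

Here $\mathbf p$ is the vector in Eq. (3). The same bound holds with $\sigma_l$ replaced by the original phases $\rho_l$. In particular, the error never exceeds

$$\delta\equiv150(1+3m^3)\eta .$$

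The condition $\tau\|\tilde{\mathbf W}\|_1\ll\mathcal C_{\rm cl}^{-1/2}$ on the relaxation time $\tau$, required in Ref. [2], is no longer needed. One generator covers an entire hierarchy of metastabilities.

Equation (6) also determines the stationary properties. Suppose that the stationary state $\rho_{\rm ss}$ is unique, and let $\mathbf p_{\rm ss}$ be a stationary distribution of $\mathbf W$. The right-hand side of Eq. (6) vanishes at $\mathbf p_{\rm ss}$, so that, exactly,

$$
\rho_{\rm ss}=\sigma(\mathbf p_{\rm ss}). \tag{11}
$$

Next, let $\mathcal S$ and $\mathbf R$ be the pseudoinverses (reduced resolvents at zero) of $\mathcal L$ and $\mathbf W$, which govern asymptotic fluctuations. For $\mathbf q$ in the range of $\mathbf W$, applying $\mathcal S$ to Eq. (6) with $\mathbf p=\mathbf R\mathbf q$ gives

$$
\|\mathcal S\,\sigma(\mathbf q)-\sigma(\mathbf R\mathbf q)\|\le137(m-1)\,\eta\,\|\mathcal S\|\,\|\mathbf q\|_1 . \tag{12}
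$$

This relative error does not depend on the relaxation time.

### C. Optimality

The power of $\eta$ in Eq. (10) cannot be improved. There is a family of systems with $m=3$ and $\eta\to0$, each with an initial state $\rho$, such that

$$
\sup_{t\ge t_0}\Big\|\rho(t)-\sum_{l=1}^3\big(e^{t\mathbf W}\mathbf p\big)_l\,\sigma_l\Big\|\ge c\,\eta \tag{13}
$$

for every classical generator $\mathbf W$, every $\mathbf p$, and all states $\sigma_l$. Here $c>0$ is a constant. The error occurs at times much longer than $t_0$. It arises because a slow eigenvalue of $\mathcal L$ lies outside the region available to three-state chains (Sec. D 2 of the SM).

### D. Classical characteristics of quantum trajectories

Consider a continuous measurement, such as photon counting or homodyne detection, whose average evolution is $e^{t\mathcal L}$. Let $x_a$ be the complete record in the window $[t_a,t_a+nt_0]$, for $a=1,\dots,r$. We take $t_1\ge t_0$ and $t_{a+1}\ge t_a+(n+1)t_0$. Let $\nu_l$ be the distribution of the record in one window for the initial state $\rho_l$.

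To define a classical model, run the chain $l(t)$ generated by $\mathbf W$ from the distribution $\mathbf p$. Given its trajectory, draw each $x_a$ independently from $\nu_{l(t_a)}$. The true and classical distributions of $(x_1,\dots,x_r)$ then satisfy

$$
\|\mathbb P-\mathbb P_{\rm cl}\|_1\le r\,[\,\delta+10(n+1)\eta\,]. \tag{14}
$$

This bounds the full joint distribution, for arbitrarily large separations between the windows.

### E. Classical weak symmetries

Suppose that a group of unitary weak symmetries of $\mathcal L$ permutes the pairs $(\rho_l,M_l)$. Symmetric sets of phases are discussed in Ref. [2]. Then $\mathbf W$ can be chosen to commute with these permutations, and the $\sigma_l$ to be permuted in the same way. All bounds above are unchanged.

## V. Long-time dynamics for general metastability

We now drop the assumption of classicality. Since the MM may store entanglement with another system, we measure the corrections to stationarity in the diamond norm,

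$$
\epsilon=\sup_{t_0\le t\le2t_0}\|e^{t\mathcal L}-\mathcal P\|_\diamond . \tag{15}
$$

By a *Lindbladian* on an algebra $\mathcal A=\bigoplus_j\mathbb C^{d_j\times d_j}$ we mean the generator of a semigroup of channels on $\mathcal A$.

For each $m$ there is a function $f_m$, with $f_m(\epsilon)\to0$ as $\epsilon\to0$, that has the following property. For any system with $m$ slow modes and small enough $\epsilon$, there exist an algebra with $\sum_jd_j^2=m$, a channel $\mathcal D$ from the system to $\mathcal A$, a channel $\mathcal E$ back to the system, and a Lindbladian $\mathcal W$ on $\mathcal A$, such that

$$
\sup_{t\ge t_0}\big\|e^{t\mathcal L}-\mathcal E\,e^{t\mathcal W}\mathcal D\big\|_\diamond\le f_m(\epsilon). \tag{16}
$$

When $\mathcal A$ is commutative, the right-hand side can be replaced by $O(m^3\epsilon)$.

The algebra and the two channels are those of Kitaev [4]. What is new is a time-independent Lindbladian that remains accurate at all times, whatever the hierarchy of decay rates and oscillation frequencies. The violation of complete positivity found in Ref. [3] can thus be removed at a uniformly small cost.

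Unlike Ref. [5], we do not require $\mathcal D\mathcal E$ to be exactly the identity, so the sharp exponent $1/3$ found there does not constrain our bounds. The proof of Eq. (16) uses compactness and gives no rate in the noncommutative case.

## VI. Conclusions and outlook

We have shown that classical metastability implies classical stochastic dynamics at all times, with an error linear in the figures of merit, and that this scaling is optimal. For general metastability, we obtained a Lindbladian description that is also uniform in time.

Two quantitative questions remain open. The time-uniform bound in Eq. (10) is useful only when $m^3\eta\ll1$, and we do not know whether any dependence on $m$ is necessary. This matters for glassy systems, where $m$ grows with the system size. It would also be of interest to determine the rate at which $f_m$ vanishes when coherences are metastable.

---

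# Supplemental Material

## A. Classical metastability

*Derivation of Eq. (4).* Since $\sum_l\tilde p_l=1$, the negative entries of $\tilde{\mathbf p}$ sum to at least $-\mathcal C_{\rm cl}/2$. Hence $-\mathcal C_{\rm cl}/2\le\tilde P_l\le1+\mathcal C_{\rm cl}/2$, and

$$M_l=\frac{\tilde P_l+\mathcal C_{\rm cl}/2}{1+\mathcal C_{\rm cl}}$$

lies between $0$ and $\mathbb 1$.

Let $\rho_l$ be the image under $\mathcal T$ of a state that projects on $\tilde\rho_l$, so that $\|\rho_l-\tilde\rho_l\|\le\mathcal C_{\rm MM}$. Let $\mathbf p$ be the normalized positive part of $\tilde{\mathbf p}$. Then $\|\mathbf p-\tilde{\mathbf p}\|_1\le\mathcal C_{\rm cl}$ and $|p_l-\tilde p_l|\le\mathcal C_{\rm cl}/2$.

We pass from $e^{t\mathcal L}\rho$ to $\sum_l\tilde p_l\tilde\rho_l$, then to $\sum_l\tilde p_l\rho_l$, and then to $\sum_lp_l\rho_l$. The three errors are at most $\mathcal C_{\rm MM}$, $(1+\mathcal C_{\rm cl})\mathcal C_{\rm MM}$, and $\mathcal C_{\rm cl}$, which proves Eq. (3a). Equation (3b) follows from

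$$\mathrm{Tr}(M_l\rho_l)\ge1-\tfrac12\mathcal C_{\rm cl}-\mathcal C_{\rm MM},\qquad p_l\ge\tilde p_l-\tfrac12\mathcal C_{\rm cl}\ge\mathrm{Tr}(M_l\rho)-\mathcal C_{\rm cl}.$$

*Attraction to a phase.* For $X\ge0$, define the defect $d_l(X)=\mathrm{Tr}[(\mathbb 1-M_l)X]$, which satisfies $0\le d_l(X)\le\mathrm{Tr}X$. Equation (3b) gives $1-p_l\le d_l(\rho)+\eta$. Together with Eq. (3a), this implies

$$
\|e^{t\mathcal L}\rho-\rho_l\|\le2d_l(\rho)+3\eta,\qquad t_0\le t\le2t_0. \tag{A1}
$$

In particular, $\|\mathcal T\rho_l-\rho_l\|\le5\eta$.

## B. Classical metastable phases

### 1. Decomposition with small average defect

We first show that for any $X\ge0$ there are $X_k\ge0$ with $\mathcal TX=\sum_kX_k$ such that

$$
\sum_kd_k(X_k)\le4\eta\,\mathrm{Tr}X,\qquad
\sum_{k\ne l}\mathrm{Tr}X_k\le2d_l(X)+4\eta\,\mathrm{Tr}X\quad\text{for all }l. \tag{B1}
$$

By homogeneity, take $\mathrm{Tr}X=1$. Let $\mu=\sum_kp_k\rho_k$ with $\mathbf p=\mathbf p(X)$, and let $\Pi_0$ project on the kernel of $\mu$. The square-root measurement [12],

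$$G_k=\mu^{-1/2}p_k\rho_k\,\mu^{-1/2}+p_k\Pi_0,$$

satisfies $\sum_kG_k=\mathbb 1$ and $\sqrt\mu\,G_k\sqrt\mu=p_k\rho_k$. Define

$$A_k=\sqrt{\mathcal TX}\sqrt{G_k},\qquad B_k=\sqrt\mu\sqrt{G_k},\qquad X_k=A_kA_k^\dagger .$$

Then $\sum_kX_k=\mathcal TX$ and $B_kB_k^\dagger=p_k\rho_k$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, the Powers–Størmer inequality [13] gives

$$
\sum_k\|A_k-B_k\|_2^2=\big\|\sqrt{\mathcal TX}-\sqrt\mu\big\|_2^2\le\|\mathcal TX-\mu\|\le\eta .
$$

For any $0\le D\le\mathbb 1$ we have

$$\mathrm{Tr}(DX_k)=\|\sqrt DA_k\|_2^2\le2p_k\mathrm{Tr}(D\rho_k)+2\|A_k-B_k\|_2^2 .$$

Taking $D=\mathbb 1-M_k$ and summing over $k$ gives the first bound in Eq. (B1). Taking $D=\mathbb 1$ and summing over $k\neq l$ gives $2(1-p_l)+2\eta$, which implies the second.

### 2. Derivation of Eq. (5)

Define the closed convex cones $\mathcal K_l=\{Y\ge0:\ d_l(Y)\le32\eta\,\mathrm{Tr}Y\}$. We claim that

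$$
\mathcal T^2X\in\mathcal K_1+\dots+\mathcal K_m\qquad\text{for every }X\ge0. \tag{B2}
$$

Let $\mathrm{Tr}X=1$, decompose $\mathcal TX=\sum_lX_l$ as in Eq. (B1), and set $x_l=\mathrm{Tr}X_l$. Apply Eq. (B1) again to each $X_l$. Write the result as $\mathcal TX_l=V_l+Q_l$, where $V_l$ is the $l$th component and $Q_l\ge0$ is the sum of the others. Then

$$
d_l(V_l)\le4\eta x_l,\qquad\sum_l\mathrm{Tr}Q_l\le\sum_l[2d_l(X_l)+4\eta x_l]\le12\eta .
$$

Call $l$ good if $\mathrm{Tr}Q_l\le x_l/2$. For good $l$, we have $d_l(V_l)\le8\eta\,\mathrm{Tr}V_l$. For the other $l$, we have $\mathrm{Tr}V_l<\mathrm{Tr}Q_l$. Therefore

$$\mathcal T^2X=\sum_{l\ \rm good}V_l+Q,\qquad Q\ge0,\qquad q\equiv\mathrm{Tr}Q\le24\eta<1 .$$

We share the remainder among the good components in proportion to their weights,

$$Y_l=V_l+\frac{\mathrm{Tr}V_l}{1-q}\,Q,$$

and set $Y_l=0$ for the other $l$. Then $\sum_lY_l=\mathcal T^2X$. For good $l$, we have $\mathrm{Tr}Y_l=\mathrm{Tr}V_l/(1-q)$, so $d_l(Y_l)\le(8\eta+q)\mathrm{Tr}Y_l$. This proves Eq. (B2).

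Equation (5) follows by taking $X=\rho(t-3t_0)$, $q_l=\mathrm{Tr}Y_l$, and $\chi_l=\mathcal TY_l/q_l$, and using Eq. (A1). If $q_l=0$, take $\chi_l=\rho_l$.

## C. Classical long-time dynamics

### 1. Stationary decomposition

To include phases with no stationary weight, we add a reset with probability $0<\gamma<1$, which is removed at the end. We claim that there are $Y_l\in\mathcal K_l$ and $Y_{kl}\in\mathcal K_k$, with weights $w_l=\mathrm{Tr}Y_l$ summing to one, such that

$$
\mathcal T^2Y_l=\sum_kY_{kl},\qquad Y_k=\sum_lZ_{kl},\qquad Z_{kl}\equiv(1-\gamma)Y_{kl}+\frac\gamma m\,w_l\rho_k . \tag{C1}
$$

Start from $Y_l^{(0)}=\rho_l/m$. Given $Y_l^{(n)}$, choose $Y_{kl}^{(n)}$ by Eq. (B2) and set $Y_k^{(n+1)}=\sum_lZ_{kl}^{(n)}$. This lies in $\mathcal K_k$ because $\rho_k\in\mathcal K_k$, and the total trace is conserved. The averages over $0\le n<N$ satisfy the first equation exactly and the second up to $O(1/N)$. They are bounded and lie in the closed convex cones, so any limit point solves Eq. (C1).

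For $k\ne l$, define

$$
F_{kl}=\frac{\mathrm{Tr}Z_{kl}}{2t_0},\qquad W_{kl}=\frac{F_{kl}}{w_l},\qquad\chi_{kl}=\frac{\mathcal TZ_{kl}}{\mathrm{Tr}Z_{kl}},\qquad
\sigma_l=\frac1{2t_0w_l}\int_{t_0}^{3t_0}e^{s\mathcal L}Y_l\,ds ,
$$

and fix $W_{ll}$ by requiring zero column sums. We have $w_l\ge\gamma/m$ and $F_{kl}>0$. Since $\sum_k\mathrm{Tr}Z_{kl}=\sum_k\mathrm{Tr}Z_{lk}=w_l$, the fluxes are balanced:

$$
\sum_{k\ne l}F_{kl}=\sum_{k\ne l}F_{lk}=w_l|W_{ll}|,\qquad |W_{ll}|\le\frac1{2t_0}. \tag{C2}
$$

By Eq. (A1), $\|\chi_{kl}-\rho_k\|\le67\eta$. Likewise, $e^{s\mathcal L}Y_l/w_l$ is within $67\eta$ of $\rho_l$ for $s\in[t_0,2t_0]$. Applying $\mathcal T$ shows that it is within $72\eta$ for $s\in[2t_0,3t_0]$. Thus $\|\sigma_l-\rho_l\|\le70\eta$, and $\Delta_{kl}\equiv\chi_{kl}-\sigma_k$ obeys the first bound in Eq. (7).

From the definition of $\sigma_l$ and Eq. (C1),

$$
w_l\,\mathcal L\sigma_l=\frac{\mathcal T(\mathcal T^2Y_l-Y_l)}{2t_0}=\sum_{k\ne l}(F_{kl}\chi_{kl}-F_{lk}\chi_{lk})+w_l\Gamma_l ,
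$$

where the reset contributes a term with $\|\Gamma_l\|\le\gamma/t_0$. For $\mathbf p\in\mathbb R^m$, put $g_l=p_l/w_l$. Equation (C2) gives $(\mathbf W\mathbf p)_k=\sum_{l\ne k}F_{kl}(g_l-g_k)$. Multiplying the last display by $g_l$ and summing over $l$, we obtain

$$
\mathcal L\sigma(\mathbf p)-\sigma(\mathbf W\mathbf p)=\sum_{k\ne l}F_{kl}(g_l-g_k)\,\Delta_{kl}+\sum_lp_l\Gamma_l . \tag{C3}
$$

### 2. Derivation of Eqs. (6)–(9)

We express the coefficients in Eq. (C3) through $\mathbf W\mathbf p$. Fix $k\ne l$ and consider the equations

$$
\sum_{j\ne n}F_{jn}(v_j-v_n)=\delta_{nl}-\delta_{nk},\qquad n=1,\dots,m. \tag{C4}
$$

All fluxes are positive, so the kernel of the left-hand side consists of constant vectors. By Eq. (C2), its range is then the space of vectors with zero sum. Hence a solution $\mathbf v$ exists. Multiplying by $g_n$ and summing gives $\mathbf v\cdot\mathbf W\mathbf p=g_l-g_k$.

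The left-hand side of Eq. (C4) is negative at a maximum of $\mathbf v$ and positive at a minimum. The maximum is therefore $v_k$ and the minimum is $v_l$.

Let $r_{kl}$ be the effective resistance of the network with conductances $c_{jn}=(F_{jn}+F_{nj})/2$. Multiplying Eq. (C4) by $v_n$, summing, and using Eq. (C2), we get

$$
v_k-v_l=\sum_{j<n}c_{jn}(v_j-v_n)^2\ge\frac{(v_k-v_l)^2}{r_{kl}},
$$

where the inequality is Dirichlet's principle. After adding a constant to $\mathbf v$, we therefore have $\|\mathbf v\|_\infty\le r_{kl}/2$.

Set $\mathbf u_{kl}=F_{kl}\mathbf v$. Foster's theorem [14] states that $\sum_{k<l}c_{kl}r_{kl}=m-1$ for a connected network with $m$ nodes. Hence

$$
\mathbf u_{kl}\cdot\mathbf W\mathbf p=F_{kl}(g_l-g_k),\qquad\sum_{k\ne l}\|\mathbf u_{kl}\|_\infty\le m-1 .
$$

Equation (C2) also gives

$$\sum_{k\ne l}F_{kl}|g_l-g_k|\le2\sum_l|W_{ll}p_l|\le\|\mathbf W\|_1\|\mathbf p\|_1 .$$

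The quantities $\mathbf W$, $\sigma_l$, $\Delta_{kl}$, and $\mathbf u_{kl}$ are bounded independently of $\gamma$. Taking $\gamma\to0$ along a convergent subsequence in Eq. (C3) proves Eqs. (6)–(8).

In the symmetric case of Sec. IV E, the solutions of Eq. (C1) form a compact convex set that is invariant under the symmetries combined with the permutations of labels. Averaging over the closure of the group gives an invariant solution, and hence symmetric $\mathbf W$ and $\sigma_l$.

For Eq. (9), let $S_{kl}=\mathrm{Tr}(\tilde P_k\sigma_l)$. The map $X\mapsto(\mathrm{Tr}\,\tilde P_kX)_k$ has norm $1+\mathcal C_{\rm cl}\le1+\eta$, and it intertwines $\mathcal L$ with $\tilde{\mathbf W}$. Since $\|\sigma_l-\tilde\rho_l\|\le70.5\eta$, we have $\|\mathbf S-\mathbf I\|_1\le71\eta$. Equation (8) gives $\|\tilde{\mathbf W}\mathbf S-\mathbf S\mathbf W\|_1\le138\eta\|\mathbf W\|_1$. The claim follows from

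$$\tilde{\mathbf W}-\mathbf W=\tilde{\mathbf W}(\mathbf I-\mathbf S)+(\tilde{\mathbf W}\mathbf S-\mathbf S\mathbf W)+(\mathbf S-\mathbf I)\mathbf W .$$

### 3. Total variation of classical relaxation

We show that for any classical generator on $m$ states, any probability vector $\mathbf p$, and any real $\mathbf u$,

$$
\int_0^\infty\big|\mathbf u\cdot\mathbf We^{t\mathbf W}\mathbf p\big|\,dt\le2(m-1)\Big(m+1+\cot\frac\pi m\Big)\|\mathbf u\|_\infty . \tag{C5}
$$

The bound does not depend on the rates.

*Resolvent bound.* For real $\omega\ne0$, the matrix $i\omega-\mathbf W$ is invertible by Gershgorin's theorem. We first prove a resolvent version of the eigenvalue bound of Dmitriev and Dynkin [15],

$$
\|\omega(i\omega-\mathbf W)^{-1}\|_1\le m+\cot(\pi/m). \tag{C6}
$$

Let $(i\omega-\mathbf W)\mathbf x=\mathbf e_a$, where $\mathbf e_a$ is a basis vector. Write $x_l=|x_l|e^{i\theta_l}$, and define the flow $J_{kl}=W_{kl}|x_l|\ge0$ from $l$ to $k\neq l$. The $k$th equation becomes

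$$
i\omega|x_k|+\sum_{l\ne k}J_{lk}-\sum_{l\ne k}J_{kl}e^{i(\theta_l-\theta_k)}=\delta_{ka}e^{-i\theta_a}.
$$

Its real part shows that the net outflow from $k$ is at most $\delta_{ka}$. Summing the real and imaginary parts over $k$ gives

$$
\sum_{k\ne l}J_{kl}[1-\cos(\theta_l-\theta_k)]\le1,\qquad
|\omega|\,\|\mathbf x\|_1\le1+\Big|\sum_{k\ne l}J_{kl}\sin(\theta_l-\theta_k)\Big| .
$$

Any nonnegative flow is a nonnegative combination of simple cycles and simple paths, where the total weight of the paths is the sum of the positive net outflows [16]. Here that weight is at most one, so the paths contribute at most $m-1$ to the sum of sines.

For a cycle of length $n\le m$, the sum of $1-e^{i(\theta_l-\theta_k)}$ over its edges equals $\langle z,(1-U)z\rangle$. Here $U$ is the cyclic shift and $z$ is the vector of phases along the cycle. The matrix $1-U$ is normal, and its eigenvalues $\lambda$ satisfy $|\mathrm{Im}\,\lambda|\le\cot(\pi/n)\,\mathrm{Re}\,\lambda$. Hence $|\sum\sin|\le\cot(\pi/m)\sum(1-\cos)$ on each cycle, and the cycles contribute at most $\cot(\pi/m)$ in total. This proves Eq. (C6).

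*From frequency to time.* We use the Hankel-operator argument from linear systems theory [17]. The function $f(t)=\mathbf u\cdot\mathbf We^{t\mathbf W}\mathbf p$ decays exponentially. Its Fourier transform on $t\geq0$ is $\mathbf u\cdot[i\omega(i\omega-\mathbf W)^{-1}-\mathbf I]\mathbf p$. By Eq. (C6), this is bounded in modulus by

$$b=[m+1+\cot(\pi/m)]\,\|\mathbf u\|_\infty .$$

Consider the operator on $L^2(0,\infty)$ with kernel $f(t+s)$. It is a reflection followed by a convolution and a restriction, so Plancherel's theorem bounds its norm by $b$. It is self-adjoint, and its rank is at most $\operatorname{rank}\mathbf W\le m-1$. Thus

$$f(t+s)=\sum_jh_j\,a_j(t)\,a_j(s),$$

with at most $m-1$ terms, $|h_j|\le b$, and $a_j$ real, continuous, and normalized in $L^2$. Setting $s=t$ gives $\int_0^\infty|f|\,dt\le2\sum_j|h_j|\le2(m-1)b$, which is Eq. (C5).

### 4. Derivation of Eq. (10)

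Let $\mathbf p(s)=e^{s\mathbf W}\mathbf p$. Duhamel's formula and the contractivity of $e^{t\mathcal L}$ give

$$
\|e^{t\mathcal L}\sigma(\mathbf p)-\sigma(\mathbf p(t))\|\le\int_0^t\|\mathcal L\sigma(\mathbf p(s))-\sigma(\mathbf W\mathbf p(s))\|\,ds .
$$

By Eq. (8), the integral is at most $137\eta\,t\|\mathbf W\|_1$. By Eqs. (6), (7), and (C5), it is also at most

$$137\eta\cdot2(m-1)^2\Big(m+1+\frac m\pi\Big)\le137\eta\cdot3m^3 .$$

Therefore, for all $t\ge0$,

$$
\|e^{t\mathcal L}\sigma(\mathbf p)-\sigma(e^{t\mathbf W}\mathbf p)\|\le137\eta\,\min(t\|\mathbf W\|_1,3m^3). \tag{C7}
$$

For a general initial state with $\mathbf p=\mathbf p(\rho)$, we have

$$\|\mathcal T\rho-\mathcal T\sigma(\mathbf p)\|\le\eta+\max_l\|\rho_l-\mathcal T\sigma_l\|\le76\eta .$$

This distance cannot grow at later times. Adding it to Eq. (C7) proves Eq. (10). Replacing $\sigma_l$ by $\rho_l$ costs a further $70\eta$, which stays within the stated bound. Equation (C7) also gives

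$$
\Big\|e^{t\mathcal L}\rho_l-\sum_k(e^{t\mathbf W})_{kl}\,\rho_k\Big\|\le\delta\qquad\text{for all }t\ge0. \tag{C8}
$$

### 5. Derivation of Eq. (14)

We modify the process one window at a time. Later evolution and measurements contract the trace norm of the joint state of the system and the records, so the errors add.

At time $t_1$, replace the state by $\sum_l(e^{t_1\mathbf W}\mathbf p)_l\rho_l$. This costs at most $\delta$. Given $l$, the record $x$ has distribution $\nu_l$, and the conditional states $\rho^x$ at the end of the window average to $\mathcal T^n\rho_l$.

Since $\|\mathcal T^n\rho_l-\rho_l\|\le5n\eta$ and the defect is linear, the average of $d_l(\rho^x)$ is at most $\eta+5n\eta/2$. By Eq. (A1), the average of $\|\mathcal T\rho^x-\rho_l\|$ is at most $5(n+1)\eta$. Replacing $\mathcal T\rho^x$ by $\mathcal T^{n+1}\rho_l$ therefore costs at most $10(n+1)\eta$.

Given $l$, the state at $t_2$ is now $e^{(t_2-t_1)\mathcal L}\rho_l$, independently of $x$. Equation (C8) replaces it by a mixture of phases at cost $\delta$. Repeating these steps for all $r$ windows produces $\mathbb P_{\rm cl}$ and proves Eq. (14).

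## D. Examples

### 1. Failure of the truncated generator

Consider three levels with projectors $e_1,e_2,e_3$ and incoherent transitions $1\leftrightarrow2$ at unit rate. Strong dephasing and a short $t_0$ make $\mathcal C_{\rm MM}$ arbitrarily small, with $m=3$. Choose

$$\tilde\rho_1=(1-\kappa)e_1+\kappa e_3,\qquad\tilde\rho_2=e_2,\qquad\tilde\rho_3=e_3,$$

so that $\mathcal C_{\rm cl}=2\kappa/(1-\kappa)$. Then $\mathcal L\tilde\rho_3=0$ and

$$
\mathcal L\tilde\rho_1=-\tilde\rho_1+(1-\kappa)\tilde\rho_2+\kappa\tilde\rho_3,\qquad
\mathcal L\tilde\rho_2=\frac{\tilde\rho_1-\kappa\tilde\rho_3}{1-\kappa}-\tilde\rho_2 .
$$

After truncation, all probability eventually flows to level 3. The true system started in level 2 never visits it, so the error tends to $2$ for every $\kappa>0$. By continuity, an error close to $2$ persists at some finite time when level 3 is coupled weakly enough, which makes the stationary state unique. In this example a better basis would cure the problem. In the next one, no basis makes $\tilde{\mathbf W}$ a classical generator.

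### 2. Derivation of Eq. (13)

*Model.* Take levels $|l,a\rangle$ with $l\in\mathbb Z_3$ and $a=0,\dots,N$, and no Hamiltonian. The jump operators are $N|l,a-1\rangle\langle l,a|$ for $a\ge1$, and $|l+1,N\rangle\langle l,0|$, together with strong dephasing of every level. Let

$$\rho_l=|l,0\rangle\langle l,0|,\qquad M_l=\sum_a|l,a\rangle\langle l,a|,\qquad p_l=\mathrm{Tr}(M_l\rho),\qquad t_0=2/N .$$

The descent from $a=N$ to $a=0$ takes a time with mean $1/N$ and variance $N^{-3}$. By Chebyshev's inequality, it exceeds $t_0$ with probability at most $1/N$. The label $l$ changes before $2t_0$ with probability at most $4/N$. For strong enough dephasing, coherences contribute at most $1/N$ to the trace norm after $t_0$. Hence Eq. (3) holds with $\eta=11/N$.

The figures of merit in Eq. (1) are also $O(1/N)$. Indeed, on $[t_0,2t_0]$ the evolution is within $O(1/N)$ of the idempotent channel $\rho\mapsto\sum_lp_l\rho_l$. The contour formula for the spectral projection of $\mathcal T$ shows that the same holds for $\mathcal P$.

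*A slow eigenvalue.* Let $\zeta=e^{2\pi i/3}$. The operator

$$O=\sum_{l,a}\zeta^l(1+\lambda/N^2)^{-a}\,|l,a\rangle\langle l,a|$$

is a left eigenmode with eigenvalue $\lambda$ whenever $(1+\lambda)(1+\lambda/N^2)^N=\zeta$. The implicit function theorem gives a solution

$$
\lambda=-\frac32+i\sqrt3\Big(\frac12+\frac1N\Big)+O(N^{-2}),\qquad \mathrm{Re}\,\lambda+\sqrt3\,\mathrm{Im}\,\lambda=\frac3N+O(N^{-2}).
$$

In contrast, every eigenvalue $\mu$ of a three-state classical generator obeys $\mathrm{Re}\,\mu+\sqrt3\,|\mathrm{Im}\,\mu|\le0$ [15]. Every eigenvalue $y$ of $e^{\mathbf W}$ thus obeys $\ln|y|+\sqrt3\,|\mathrm{Arg}\,y|\le0$. It therefore lies at distance at least $c_1/N$ from $z=e^\lambda$, where $c_1,c_2$ denote positive constants.

At most one eigenvalue of the real $3\times3$ matrix $e^{\mathbf W}$ lies in the open upper half-plane, while $\mathrm{Im}\,z$ is positive and bounded away from zero. The characteristic polynomial $\varphi(y)=\sum_{j=0}^3\varphi_jy^j$ of $e^{\mathbf W}$ hence satisfies $|\varphi(z)|\ge c_2/N$. Its roots lie in the unit disk, so $\sum_j|\varphi_j|\le8$.

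*Lower bound.* Take the initial state $|0,0\rangle$, for which $\mathrm{Tr}[O\rho(t)]=e^{\lambda t}$, and let $\xi$ be the left-hand side of Eq. (13). For large $N$, the operator norm of $O$ is at most $2$. The function $h(t)=\mathrm{Tr}[O\,\sigma(e^{t\mathbf W}\mathbf p)]$ therefore obeys $|h(t)-e^{\lambda t}|\le2\xi$ for $t=1,\dots,4$.

The Cayley–Hamilton theorem gives $\sum_j\varphi_jh(j+1)=0$. Hence $|z\varphi(z)|\le16\xi$, and $\xi\ge c\eta$.

## E. General metastability

All superoperator norms in this section are diamond norms. By the Trotter formula, Lindbladians on a given algebra form a closed convex cone.

### 1. Lifting of Lindbladians

Let $\mathcal E':\mathcal A'\to\mathcal A$ and $\mathcal D':\mathcal A\to\mathcal A'$ be channels with $\mathcal D'\mathcal E'=\mathcal I$. We show that for every Lindbladian $K$ on $\mathcal A'$ there is a Lindbladian $\Lambda$ on $\mathcal A$ with

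$$
\Lambda\mathcal E'=\mathcal E'K,\qquad\|\Lambda\|\le C\|K\|, \tag{E1}
$$

where $C$ depends only on $\mathcal A'$.

We can write $K(X)=\Psi(X)+NX+XN^\dagger$, with $\Psi$ completely positive and $N\in\mathcal A'$ depending linearly on $K$. Indeed, the components of $K$ between different blocks are completely positive. Within a block, we expand $K$ in an operator basis consisting of the identity and traceless matrices, and assign to $\Psi$ the terms with two traceless factors, as in Ref. [18]. Set $\hat N=\mathcal D'^\dagger(N)$ and

$$\Lambda(X)=\mathcal E'\Psi\mathcal D'(X)+\hat NX+X\hat N^\dagger .$$

This is a Lindbladian because $\mathrm{Tr}\,\Lambda(X)=\mathrm{Tr}\,K\mathcal D'(X)=0$. The norm bound follows from linearity.

Applying the Schwarz inequality to $\mathcal E'^\dagger$ and to $\mathcal D'^\dagger$ gives

$$N^\dagger N\le\mathcal E'^\dagger(\hat N^\dagger\hat N)\le\mathcal E'^\dagger\mathcal D'^\dagger(N^\dagger N)=N^\dagger N .$$

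Equality in the Schwarz inequality implies $\mathcal E'^\dagger(O\hat N)=\mathcal E'^\dagger(O)N$ for all $O$ [19]. By duality, $\hat N\mathcal E'(X)=\mathcal E'(NX)$. This relation and its adjoint give $\Lambda\mathcal E'=\mathcal E'K$.

### 2. Stability of semigroups

Let $G$ be a compact connected abelian group of invertible channels on $\mathcal A$, possibly trivial. Let $A_n$ be linear maps on $\mathcal A$ that commute with $G$ and satisfy

$$
\sup_{t\ge0}\ \mathrm{dist}\big(e^{tA_n},\ \text{channels}\big)\to0. \tag{E2}
$$

We prove that, along a subsequence, there are Lindbladians $\mathcal W_n$ commuting with $G$ such that

$$
\sup_{t\ge0}\|e^{tA_n}-e^{t\mathcal W_n}\|\to0. \tag{E3}
$$

We remove the fastest timescale at each step, in the spirit of recursive reductions of classical chains [20]. The group $G$ keeps track of fast oscillations. The proof is by induction on $\dim\mathcal A$ and, for fixed $\mathcal A$, by downward induction on $\dim G$, which is bounded.

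*Normalization.* Elements of the Lie algebra $\mathfrak g$ of $G$ commute with $A_n$ and generate channels for both signs of time. Subtracting them from $A_n$ changes neither Eq. (E2) nor the claim. We may thus assume that $A_n$ is orthogonal to $\mathfrak g$ in a fixed real inner product.

If $A_n=0$ infinitely often, we are done. Otherwise, rescale time so that $\|A_n\|=1$, and pass to a subsequence with $A_n\to B$. By Eq. (E2), $B$ is a Lindbladian. It is nonzero and orthogonal to $\mathfrak g$. This is impossible for $\dim\mathcal A=1$, which starts the induction.

Let $\Pi_\nu$ be the spectral projections of $B$ for its distinct eigenvalues. Let $\Pi_{\nu,n}\to\Pi_\nu$ be those of $A_n$ for the nearby groups of eigenvalues. The maps $S_n=\sum_\nu\Pi_\nu\Pi_{\nu,n}$ tend to $\mathcal I$, commute with $G$, and satisfy $S_n\Pi_{\nu,n}=\Pi_\nu S_n$. Conjugation by $S_n$ changes $e^{tA_n}$ by $o(1)$ uniformly in $t$. We may therefore assume that $A_n$ commutes with every $\Pi_\nu$.

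The eigenvalues of $B$ on the imaginary axis are semisimple, because $e^{tB}$ is bounded. Let $\Pi$ be the sum of their projections. Choose $s_j\to\infty$ such that $e^{s_j\nu}\to1$ for all these eigenvalues $\nu$. Then

$$
e^{tB}\Pi=\lim_je^{(t+s_j)B}\quad\text{is a channel for every real }t. \tag{E4}
$$

*Oscillatory case, $\Pi=\mathcal I$.* Here $B$ is diagonalizable, so it commutes with $A_n$. By Eq. (E4), the closure $G'$ of the group generated by $G$ and $e^{tB}$ is a compact connected abelian group of channels. It commutes with $A_n$. Since $B\notin\mathfrak g$, we have $\dim G'>\dim G$, and the induction hypothesis gives Eq. (E3).

*Dissipative case, $\Pi\ne\mathcal I$.* The map $\Pi$ is an idempotent channel. By the Choi–Effros theorem [21], it factorizes into channels as $\Pi=\mathcal E'\mathcal D'$, with $\mathcal D'\mathcal E'=\mathcal I$ on an algebra $\mathcal A'$ of smaller dimension.

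The maps $A_n'=\mathcal D'A_n\mathcal E'$ satisfy $e^{tA_n'}=\mathcal D'e^{tA_n}\mathcal E'$, and hence Eq. (E2). They commute with the group of channels $g'=\mathcal D'g\mathcal E'$, $g\in G$. By induction, there are Lindbladians $\mathcal W_n'$ commuting with all $g'$ such that $e^{t\mathcal W_n'}-e^{tA_n'}\to0$ uniformly in $t$.

Uniform convergence at short times implies $\mathcal W_n'\to B'\equiv\mathcal D'B\mathcal E'$. By Eq. (E4), $-B'$ is a Lindbladian. Hence $\mathcal W_n'-B'$ is a Lindbladian that tends to zero. Lift it by Eq. (E1) to $\Lambda_n\to0$. Since $g\mathcal E'=\mathcal E'g'$, averaging $g^{-1}\Lambda_ng$ over $G$ preserves Eq. (E1), so we may take $\Lambda_n$ to commute with $G$.

The Lindbladian $\mathcal W_n=B+\Lambda_n$ commutes with $G$ and satisfies $\mathcal W_n\mathcal E'=\mathcal E'\mathcal W_n'$ exactly. Therefore

$$
(e^{t\mathcal W_n}-e^{tA_n})\Pi=\mathcal E'(e^{t\mathcal W_n'}-e^{tA_n'})\mathcal D'\to0\quad\text{uniformly in }t .
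$$

It remains to treat $\mathcal I-\Pi$. Given $\alpha>0$, choose $s$ with $\|e^{sB}(\mathcal I-\Pi)\|<\alpha$. For $t\le s$, both semigroups converge uniformly to $e^{tB}$. For $t\ge s$, both $e^{t\mathcal W_n}(\mathcal I-\Pi)$ and $e^{tA_n}(\mathcal I-\Pi)$ have norm at most $\alpha+o(1)$, because the semigroups are bounded by $1+o(1)$. As $\alpha$ is arbitrary, Eq. (E3) follows.

### 3. Derivation of Eq. (16)

Equation (15) gives $\|\mathcal T^2-\mathcal T\|\le2\epsilon$. For small enough $\epsilon$, Kitaev's factorization theorem [4, Theorem 12.3] provides a finite-dimensional $C^*$-algebra $\mathcal A$ and channels $\mathcal E,\mathcal D$ with

$$\|\mathcal E\mathcal D-\mathcal T\|=O(\epsilon),\qquad\|\mathcal D\mathcal E-\mathcal I\|=O(\epsilon),$$

where the constants are universal.

Define $\hat{\mathcal E}=\mathcal P\mathcal E$ and $\hat{\mathcal D}=(\mathcal D\mathcal P\mathcal E)^{-1}\mathcal D\mathcal P$. These maps are within $O(\epsilon)$ of $\mathcal E$ and $\mathcal D$, and $\hat{\mathcal D}\hat{\mathcal E}=\mathcal I$. The difference $\mathcal P-\hat{\mathcal E}\hat{\mathcal D}$ is an idempotent of norm less than one, so it vanishes. In particular, $\dim\mathcal A=m$.

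With $A=\hat{\mathcal D}\mathcal L\hat{\mathcal E}$, the map $e^{tA}=\hat{\mathcal D}e^{t\mathcal L}\hat{\mathcal E}$ is within $O(\epsilon)$ of the channel $\mathcal De^{t\mathcal L}\mathcal E$ for all $t\ge0$. For $t\ge t_0$, we also have

$$\|e^{t\mathcal L}-\hat{\mathcal E}e^{tA}\hat{\mathcal D}\|=\|e^{t\mathcal L}(\mathcal I-\mathcal P)\|\le\|(\mathcal T-\mathcal P)(\mathcal I-\mathcal P)\|=O(\epsilon).$$

Suppose that no function $f_m$ exists. Then there is a sequence of systems with $\epsilon\to0$ for which the best error in Eq. (16) stays above a positive constant. There are finitely many algebras of dimension $m$, so we may assume that $\mathcal A$ is fixed. The maps $A$ then satisfy Eq. (E2) with trivial $G$, and Eq. (E3) gives a contradiction. This proves Eq. (16).

If $\mathcal A$ is commutative, $\mathcal D$ measures a POVM $\{M_l\}$ and $\mathcal E$ prepares states $\rho_l$. They satisfy Eq. (3) with $p_l=\mathrm{Tr}(M_l\rho)$ and $\eta=O(\epsilon)$. For $t\ge t_0$,

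$$\|e^{t\mathcal L}-\mathcal Ee^{t\mathbf W}\mathcal D\|\le\|\mathcal T-\mathcal T\mathcal E\mathcal D\|+\|e^{t\mathcal L}\mathcal E-\mathcal Ee^{t\mathbf W}\| .$$

The first term is $O(\epsilon)$. The second map has a classical input, so its diamond norm is at most $\delta$ by Eq. (C8). The total error is $O(m^3\epsilon)$.
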